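\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\actson}{\curvearrowright}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\mdim}{mdim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Computation of Metric Mean Dimension for Algebraic Actions of Sofic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Hayes: for a sofic group $\Gamma,$ a finitely generated $\ZZ(\Gamma)$-module $A$ and $1\leq p\leq\infty,$ the $p$-metric mean dimension of $\Gamma\actson\widehat{A}$ is the von Neumann--L\"uck rank of $A,$ and the pseudometric given by any finite generating set attains this value. Both inequalities are obtained by counting the free variables of a system of linear equations. The lower bound, which has to hold for every metric, comes from one application of Brouwer's fixed point theorem. It does not pass through topological mean dimension or the Lindenstrauss--Weiss comparison theorem.
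\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean dimension, due to Gromov \cite{Gromov}, measures the number of real parameters per group element in a dynamical system. Lindenstrauss and Weiss \cite{LW} developed its theory for amenable groups and introduced metric mean dimension, which is related to it as box dimension is to covering dimension. Li \cite{Li} defined both invariants for sofic groups, using spaces of approximately equivariant maps from finite sets, which we call \emph{microstates}. Hayes \cite{Hayes} added an $\ell^{p}$ version of metric mean dimension for each $1\leq p<\infty.$

A countable $\ZZ(\Gamma)$-module $A$ gives an \emph{algebraic action} of $\Gamma$ on the compact group $\widehat{A}=\Hom(A,\RR/\ZZ),$ by $(g\chi)(a)=\chi(g^{-1}a).$ For amenable $\Gamma,$ Li and Liang \cite{LL1} identified both the mean dimension and the metric mean dimension of this action with the von Neumann--L\"uck rank $\vr(A).$ Hayes \cite[Theorem 5.1]{Hayes} proved that for sofic $\Gamma$ and finitely generated $A,$ all the $p$-metric mean dimensions equal $\vr(A).$ The purpose of this paper is to give a simpler proof of his theorem, which is stated in full as Theorem \ref{T:main}.

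Metric mean dimension is an infimum over metrics, so the main difficulty is a lower bound valid for a metric that has nothing to do with the group structure of $\widehat{A}.$ Hayes introduces two microstates ranks and a relative mean dimension, extends metrics from $\widehat{A}$ to a full shift, and estimates the widths of linear sections of cubes. He then converts widths into covering numbers by an $\ell^{1}$ version of the Lindenstrauss--Weiss theorem that mean dimension is at most metric mean dimension. The other proof we know of is that of Li and Liang \cite[Theorem 1.3]{LL2}. It concerns $p=\infty$ and uses ultrafilter limits, but it covers all countable modules and also computes the mean dimension. It goes through a relative mean rank, an addition formula, and relative versions of both mean dimensions, and it too reaches the metric lower bound by way of the topological invariant. Recently X.~Li and Liu \cite{LiLiu} showed that $p$-metric mean dimension is independent of $p$ for every action, so the case $p<\infty$ can now also be deduced from the case $p=\infty.$

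None of these tools is needed here. A finite set of relations of $A,$ together with a sofic approximation on $d$ points, gives a system of linear equations with integer coefficients. Let $J$ be a set of free variables for this system. When enough relations are used, $|J|/d$ is close to $\vr(A).$ For the upper bound, we round a microstate to a grid of mesh $1/q$ and observe that its coordinates in $J$ determine the rounded microstate up to $C^{d}$ choices. For the lower bound, we deform the generators of $A,$ viewed as maps $\widehat{A}\to\RR/\ZZ,$ into maps that are Lipschitz for the given metric. On real solutions of the system, this changes the free variables by a bounded continuous function. By Brouwer's theorem they can therefore still be prescribed at will, and a Lipschitz map takes the microstates \emph{onto} the torus $(\RR/\ZZ)^{J}.$ In both directions the covering number at scale $\varepsilon$ is thus $\varepsilon^{-|J|}$ up to a factor $C^{d}.$ The upper bound is proved directly for $p=\infty$ and the lower bound for $p=1,$ so all exponents are treated at once. Apart from Brouwer's theorem, the Stone--Weierstrass theorem and the spectral theorem, we quote only the basic properties of L\"uck's dimension function.

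Several ingredients are borrowed. Lemma \ref{L:rank} is a form of \cite[Lemma 5.4]{LL1} and \cite[Lemma 2.3]{Hayes}. Lemma \ref{L:approx} is L\"uck's approximation theorem \cite{Luck94}, due for sofic groups to Elek and Szab\'o \cite{ES}. We include the short proofs of both. Working with exact ranks, rather than with approximate kernels, follows \cite{LL1,LL2} and the residually finite case in \cite[Section 6]{Hayes}. Lemma \ref{L:family} combines Hayes's formula for microstates with the extension of real-valued homomorphisms used in \cite[Lemma 4.2]{LL1}, where it is traced to Pontryagin. Our upper bound starts as Hayes's does, by lifting to $\RR$ and recording a nearby integer vector, and the rounding replaces his spectral estimates. Lipschitz functions are also the starting point of \cite[Theorem 4.2]{LW}, and bounding size from below by a Lipschitz map that is onto for topological reasons is the idea behind Besicovitch's inequality \cite{Bes}. Our contribution is to use this idea with the torus of free variables as the target, which removes dimension theory from the proof.

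\subsection{Notation and Terminology}

Throughout, $\Gamma$ is a countable sofic group with identity $e,$ and $A$ is a left $\ZZ(\Gamma)$-module with generators $a_{1},\dots,a_{n}.$ We write $[d]=\{1,\dots,d\}$ and $\TT=\RR/\ZZ,$ and $|t+\ZZ|$ denotes the distance from $t$ to $\ZZ.$ For a pseudometric space $(Y,\theta),$ let $S_{\varepsilon}(Y,\theta)$ be the least number of open $\varepsilon$-balls, centered in $Y,$ that cover $Y.$

The norm $\|\cdot\|_{1}$ on $\RR^{N}$ is not normalized. Since $\sum_{w\in\ZZ^{N}}2^{-\|w\|_{1}}=3^{N},$ we have
\begin{equation}\label{E:count}
\left|\{w\in\ZZ^{N}:\|w\|_{1}\leq R\}\right|\leq 3^{N}2^{R}.
\end{equation}
If $T$ is a real matrix with columns indexed by a finite set $I,$ a \emph{set of free variables} for $T$ is a subset $J\subseteq I$ such that the restriction map $\ker T\to\RR^{J}$ is bijective. Such a set exists by row reduction, and $|J|=\dim\ker T.$

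\section{Preliminaries and the Approximation Lemma}

\subsection{Von Neumann--L\"uck Rank and Sofic Approximations}

Let $M$ be the von Neumann algebra generated by the left regular representation of $\Gamma,$ with trace $\tau(x)=\langle x\delta_{e},\delta_{e}\rangle.$ L\"uck's dimension $\dim_{M}$ assigns a value in $[0,\infty]$ to every left $M$-module, and has the following properties \cite[Theorem 6.7]{Luck}. It is additive on short exact sequences. The dimension of a directed union of submodules is the supremum of their dimensions. Finally, $\dim_{M}(M^{1\times n}P)=\tau\otimes\Tr(P)$ for every projection $P\in M_{n}(M).$ By definition,
\[\vr(A)=\dim_{M}(M\otimes_{\ZZ(\Gamma)}A).\]

\begin{definition}
A \emph{relation} is a row $(b_{1},\dots,b_{n})$ over $\ZZ(\Gamma)$ with $\sum_{l}b_{l}a_{l}=0.$ A \emph{relation matrix} is a matrix $f\in M_{m,n}(\ZZ(\Gamma)),$ for some $m,$ whose rows are relations. We write $f_{kl}=\sum_{g}\widehat{f}_{kl}(g)g$ and $c_{f}=\sum_{k,l,g}|\widehat{f}_{kl}(g)|.$ We let $\mu_{f}$ be the spectral measure of $f^{*}f$ with respect to $\tau\otimes\Tr.$ It has mass $n$ and is supported in $[0,c_{f}^{2}].$
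\end{definition}

\begin{lemma}\label{L:rank}
We have $\vr(A)=\inf_{f}\mu_{f}(\{0\}),$ the infimum being over all relation matrices.
\end{lemma}

\begin{proof}
Tensor products are right exact, so $M\otimes_{\ZZ(\Gamma)}A$ is the quotient of $M^{1\times n}$ by the directed union of the submodules $M^{1\times m}f.$ Hence $\vr(A)=n-\sup_{f}\dim_{M}(M^{1\times m}f).$ Put $P_{t}=1_{(t,\infty)}(f^{*}f).$ Then $f=fP_{0},$ and $P_{t}\in M_{n}(M)f^{*}f$ for $t>0.$ Thus
\[M^{1\times n}P_{t}\subseteq M^{1\times m}f\subseteq M^{1\times n}P_{0}.\]
Taking dimensions and letting $t\to0$ gives $\dim_{M}(M^{1\times m}f)=\mu_{f}((0,\infty))=n-\mu_{f}(\{0\}).$
\end{proof}

Fix a \emph{sofic approximation} $\Sigma=(\sigma_{i}\colon\Gamma\to\Sym(d_{i}))_{i\geq1}.$ This means that $d_{i}\to\infty,$ that for all $g,h$ the permutations $\sigma_{i}(g)\sigma_{i}(h)$ and $\sigma_{i}(gh)$ agree outside $o(d_{i})$ points, and that for $g\neq h$ the permutations $\sigma_{i}(g)$ and $\sigma_{i}(h)$ agree at only $o(d_{i})$ points. For an $m\times n$ relation matrix $f,$ define the integer matrix $\sigma_{i}(f)\colon\RR^{[n]\times[d_{i}]}\to\RR^{[m]\times[d_{i}]}$ by
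\begin{equation}\label{E:matrix}
(\sigma_{i}(f)\xi)(k,v)=\sum_{l,g}\widehat{f}_{kl}(g)\,\xi(l,\sigma_{i}(g^{-1})v).
\end{equation}

\begin{lemma}[The Approximation Lemma]\label{L:approx}
For every relation matrix $f,$
\[\lim_{i\to\infty}\frac{\dim\ker\sigma_{i}(f)}{d_{i}}=\mu_{f}(\{0\}).\]
\end{lemma}

\begin{proof}
Let $\nu_{i}$ give mass $1/d_{i}$ to each eigenvalue of $\sigma_{i}(f)^{*}\sigma_{i}(f),$ counted with multiplicity. It has mass $n$ and is supported in $[0,c_{f}^{2}],$ and we must show that $\nu_{i}(\{0\})\to\mu_{f}(\{0\}).$ By soficity, the normalized trace of any word in the permutation matrices $\xi\mapsto\xi\circ\sigma_{i}(g^{-1})$ and their inverses tends to $\tau$ of the same word in the elements $g.$ So the moments of $\nu_{i}$ tend to those of $\mu_{f},$ and $\nu_{i}\to\mu_{f}$ weakly. In particular $\limsup_{i}\nu_{i}(\{0\})\leq\mu_{f}(\{0\}).$

The product of the nonzero eigenvalues is, up to sign, a coefficient of the characteristic polynomial of an integer matrix, so it is at least $1.$ For $0<t<1$ this gives $t^{\nu_{i}((0,t))}(1+c_{f}^{2})^{n}\geq1,$ and therefore
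\[\mu_{f}(\{0\})\leq\liminf_{i}\nu_{i}([0,t))\leq\liminf_{i}\nu_{i}(\{0\})+\frac{n\log(1+c_{f}^{2})}{\log(1/t)}.\]
Now let $t\to0.$
\end{proof}

\subsection{Preliminaries on Metric Mean Dimension}

We use the definitions of \cite[Section 2.2]{Hayes}. A continuous pseudometric $\theta$ on $\widehat{A}$ is \emph{dynamically generating} if $\sup_{g}\theta(g\chi,g\chi')>0$ whenever $\chi\neq\chi'.$ For $\phi,\psi\colon[d]\to\widehat{A}$ and $1\leq p\leq\infty,$ let $\theta_{p}(\phi,\psi)$ be the $L^{p}$-norm of $v\mapsto\theta(\phi(v),\psi(v))$ for the uniform probability measure on $[d].$

\begin{definition}
For finite $F\subseteq\Gamma$ and $\delta>0,$ let $\Map(\theta,F,\delta,\sigma_{i})$ consist of the maps $\phi\colon[d_{i}]\to\widehat{A}$ with $\theta_{2}(\phi\circ\sigma_{i}(g),g\phi)<\delta$ for every $g\in F.$ Put
\begin{align*}
h_{p}(\varepsilon,\theta)&=\inf_{F,\delta}\limsup_{i\to\infty}\frac{1}{d_{i}}\log S_{\varepsilon}(\Map(\theta,F,\delta,\sigma_{i}),\theta_{p}),\\
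\mdim_{\Sigma,p}(\widehat{A},\theta)&=\liminf_{\varepsilon\to0}\frac{h_{p}(\varepsilon,\theta)}{\log(1/\varepsilon)}.
\end{align*}
The \emph{$p$-metric mean dimension} $\mdim_{\Sigma,M,p}(\widehat{A},\Gamma)$ is the infimum of $\mdim_{\Sigma,p}(\widehat{A},\theta)$ over all dynamically generating continuous pseudometrics $\theta.$ The case $p=\infty$ is Li's metric mean dimension, also written $\mdim_{\Sigma,M}.$
\end{definition}

Since $\theta_{p}$ is nondecreasing in $p,$ so is $h_{p}(\varepsilon,\theta).$ The permutation $\sigma_{i}(e)$ moves only $o(d_{i})$ points, so for large $i$ the condition imposed by $g=e$ holds for every $\phi.$ We may therefore assume that $\sigma_{i}(e)$ is the identity.

\section{Linear Families of Microstates and Lipschitz Coordinates}

We need two lemmas for the lower bound. The first turns real solutions of $\sigma_{i}(f)\xi=0$ into microstates.

\begin{lemma}\label{L:family}
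Let $\theta$ be a continuous pseudometric on $\widehat{A},$ let $F\subseteq\Gamma$ be finite, and let $\delta>0.$ There is a relation matrix $f$ such that, for all large $i,$ there is a continuous map
\[\ker\sigma_{i}(f)\to\Map(\theta,F,\delta,\sigma_{i}),\qquad\xi\mapsto\phi_{\xi},\]
with $\phi_{\xi}(v)(a_{l})=\xi(l,v)+\ZZ$ for all $l\in[n]$ and $v\in[d_{i}].$
\end{lemma}

\begin{proof}
Two characters that agree on every $ga_{l}$ are equal. By compactness of $\widehat{A}\times\widehat{A},$ there is a finite set $K\ni e$ such that $\theta(\chi,\chi')<\delta/2$ whenever $\chi$ and $\chi'$ agree on $ga_{l}$ for all $g\in K,$ $l\in[n].$ Put $L=K\cup F^{-1}K,$ and let $A_{0}$ be the subgroup of $A$ generated by the $ga_{l}$ with $g\in L,$ $l\in[n].$ The relations supported in $L$ form the kernel of the natural map $\ZZ^{[n]\times L}\to A_{0}.$ Let the rows of $f$ be finitely many generators of this kernel.

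By \eqref{E:matrix}, the equation $\sigma_{i}(f)\xi=0$ says exactly that, for each $v,$ the rule
\[ga_{l}\mapsto\xi(l,\sigma_{i}(g^{-1})v)\qquad(g\in L,\ l\in[n])\]
defines a homomorphism $A_{0}\to\RR.$ Since $\RR$ is divisible, the restriction map $\Hom(A,\RR)\to\Hom(A_{0},\RR)$ is onto. Fix an $\RR$-linear right inverse, use it to extend the homomorphism above to $A,$ and let $\phi_{\xi}(v)\in\widehat{A}$ be the reduction of the extension modulo $\ZZ.$ Each value $\phi_{\xi}(v)(a)$ is a linear function of $\xi$ reduced modulo $\ZZ,$ so $\xi\mapsto\phi_{\xi}$ is continuous. Taking $g=e$ gives $\phi_{\xi}(v)(a_{l})=\xi(l,v)+\ZZ.$

For $s\in F$ and $g\in K,$
\begin{align*}
(s\phi_{\xi}(v))(ga_{l})&=\xi(l,\sigma_{i}(g^{-1}s)v)+\ZZ,\\
\phi_{\xi}(\sigma_{i}(s)v)(ga_{l})&=\xi(l,\sigma_{i}(g^{-1})\sigma_{i}(s)v)+\ZZ.
\end{align*}
These agree for all $g\in K$ and $l\in[n]$ unless $v$ lies in a set of size $o(d_{i})$ that does not depend on $\xi.$ Since $\theta$ is bounded, $\theta_{2}(\phi_{\xi}\circ\sigma_{i}(s),s\phi_{\xi})^{2}\leq\delta^{2}/4+o(1)$ uniformly in $\xi.$
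\end{proof}

The coordinates $\chi\mapsto\chi(a_{l})$ need not be Lipschitz for a given pseudometric. The second lemma corrects them by bounded real-valued functions.

\begin{lemma}\label{L:lipschitz}
Let $\theta$ be a dynamically generating continuous pseudometric on $\widehat{A}.$ There are a finite set $E\subseteq\Gamma,$ a constant $C_{0}$ and continuous functions $u_{1},\dots,u_{n}\colon\widehat{A}\to[-1/4,1/4]$ such that the maps $\beta_{l}\colon\widehat{A}\to\TT,$ $\beta_{l}(\chi)=\chi(a_{l})+u_{l}(\chi),$ satisfy
\[\sum_{l=1}^{n}|\beta_{l}(\chi)-\beta_{l}(\chi')|\leq C_{0}\sum_{g\in E}\theta(g\chi,g\chi')\qquad(\chi,\chi'\in\widehat{A}).\]
\end{lemma}

\begin{proof}
Consider the functions $\widehat{A}\to\CC$ that are Lipschitz for the pseudometric $\sum_{g\in E}\theta(g\chi,g\chi')$ for some finite $E.$ They form a unital $*$-subalgebra of $C(\widehat{A}).$ It contains the functions $\chi\mapsto\theta(g\chi,\chi_{0}),$ so it separates points. Write $\mathbf{e}(t)=\exp(2\pi\sqrt{-1}\,t).$ By the Stone--Weierstrass theorem the algebra contains functions $w_{l}$ with $|w_{l}(\chi)-\mathbf{e}(\chi(a_{l}))|<1/2$ for all $\chi.$ Then $w_{l}(\chi)\mathbf{e}(-\chi(a_{l}))$ lies in the right half-plane, and we put
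\[u_{l}(\chi)=\frac{1}{2\pi}\Arg\bigl(w_{l}(\chi)\mathbf{e}(-\chi(a_{l}))\bigr).\]
Thus $\mathbf{e}(\beta_{l})=w_{l}/|w_{l}|.$ Since $|w_{l}|\geq1/2,$ and the argument is a Lipschitz map from $\{z\in\CC:|z|\geq1/2\}$ to the circle, the estimate follows.
\end{proof}

\section{Proof of the Main Theorem}

\begin{theorem}[Hayes]\label{T:main}
Let $\Gamma$ be a countable sofic group with sofic approximation $\Sigma,$ and let $A$ be a $\ZZ(\Gamma)$-module generated by $a_{1},\dots,a_{n}.$ Put
\[\rho(\chi,\chi')=\Bigl(\sum_{l=1}^{n}|\chi(a_{l})-\chi'(a_{l})|^{2}\Bigr)^{1/2}.\]
Then for every $1\leq p\leq\infty,$
\[\mdim_{\Sigma,M,p}(\widehat{A},\Gamma)=\mdim_{\Sigma,p}(\widehat{A},\rho)=\vr(A).\]
\end{theorem}

\begin{proof}
We will show that for every relation matrix $f$ and every dynamically generating continuous pseudometric $\theta$ there are constants $C_{f}$ and $C_{\theta}$ such that, for all $0<\varepsilon<1,$
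\begin{align}
h_{\infty}(\varepsilon,\rho)&\leq\mu_{f}(\{0\})\log(1/\varepsilon)+C_{f},\label{E:upper}\\
h_{1}(\varepsilon,\theta)&\geq\vr(A)\log(1/\varepsilon)-C_{\theta}.\label{E:lower}
\end{align}
By Lemma \ref{L:rank} and monotonicity in $p,$ these give
$\mdim_{\Sigma,p}(\widehat{A},\rho)\leq\vr(A)\leq\mdim_{\Sigma,p}(\widehat{A},\theta).$
Since $\rho$ is itself continuous and dynamically generating, the theorem follows. Below we write $\sigma=\sigma_{i}$ and $d=d_{i}.$

\medskip
\emph{The upper bound.} Let $f$ have $m$ rows, put $c=c_{f}$ and $T=\sigma(f),$ and let $J$ be a set of free variables for $T.$ Put $q=\lceil\sqrt{n}/\varepsilon\rceil,$ and let $F$ be a finite set containing $g^{-1}$ whenever some $\widehat{f}_{kl}(g)$ is nonzero. Given $\phi\in\Map(\rho,F,1/q,\sigma),$ let $\xi(l,v)\in[0,1)$ represent $\phi(v)(a_{l}),$ and round it by setting
\[z=\lfloor q\xi\rfloor\in\{0,\dots,q-1\}^{[n]\times[d]}.\]
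Two microstates with the same $z$ are at $\rho_{\infty}$-distance less than $\sqrt{n}/q\leq\varepsilon.$ So it suffices to count the vectors $z$ that occur.

The rows of $f$ are relations, so $\sum_{l,g}\widehat{f}_{kl}(g)\,(g^{-1}\phi(v))(a_{l})=0$ in $\TT.$ Subtracting this from \eqref{E:matrix} gives
\[|(T\xi)(k,v)+\ZZ|\leq\sum_{l,g}|\widehat{f}_{kl}(g)|\,\rho\bigl(\phi(\sigma(g^{-1})v),g^{-1}\phi(v)\bigr).\]
Summing over $k,v$ and using $\rho_{1}\leq\rho_{2},$ we find an integer vector $y$ with $\|T\xi-y\|_{1}\leq cd/q.$ Since $\|T\eta\|_{1}\leq cd\|\eta\|_{\infty}$ for every $\eta,$
\[\|y\|_{1}\leq2cd,\qquad\|Tz-qy\|_{1}\leq\|T(z-q\xi)\|_{1}+q\|T\xi-y\|_{1}\leq2cd.\]
Apply \eqref{E:count} to the two vectors $y$ and $Tz-qy$ of $\ZZ^{md}.$ It shows that $Tz$ takes at most $(9^{m}16^{c})^{d}$ values. As $z$ is determined by $Tz$ and $z|_{J},$
\[S_{\varepsilon}(\Map(\rho,F,1/q,\sigma),\rho_{\infty})\leq(9^{m}16^{c})^{d}\,q^{|J|}.\]
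By Lemma \ref{L:approx} we have $|J|/d\to\mu_{f}(\{0\}).$ Since $q\leq2\sqrt{n}/\varepsilon,$ this proves \eqref{E:upper}.

\medskip
\emph{The lower bound.} Take $E,C_{0},u_{l},\beta_{l}$ from Lemma \ref{L:lipschitz}; these depend on $\theta$ but not on $\varepsilon.$ Put $q=\lfloor1/\varepsilon\rfloor,$ and let $F$ and $\delta$ be arbitrary. Apply Lemma \ref{L:family} with $F\cup E$ and $\min(\delta,\varepsilon)$ to obtain a relation matrix $f.$ Let $i$ be large, and let $J$ be a set of free variables for $\sigma(f).$ For $t\in\RR^{J},$ write $\phi_{t}$ for the microstate $\phi_{\xi}$ given by the unique $\xi\in\ker\sigma(f)$ with $\xi|_{J}=t.$ Then
\[\bigl(\beta_{l}(\phi_{t}(v))\bigr)_{(l,v)\in J}=t+U(t)+\ZZ^{J},\qquad\text{where }U(t)=\bigl(u_{l}(\phi_{t}(v))\bigr)_{(l,v)\in J}.\]
For any $x\in\RR^{J},$ the continuous map $t\mapsto x-U(t)$ sends the cube $x+[-1/4,1/4]^{J}$ into itself. By Brouwer's theorem it has a fixed point, that is, a solution of $t+U(t)=x.$ Hence for each $z\in\{0,\dots,q-1\}^{J}$ we can choose
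$\psi_{z}\in\Map(\theta,F\cup E,\min(\delta,\varepsilon),\sigma)$ with
\[\beta_{l}(\psi_{z}(v))=z(l,v)/q+\ZZ\qquad\text{for all }(l,v)\in J.\]

Suppose that $\psi_{z}$ and $\psi_{z'}$ lie in one $\varepsilon$-ball for $\theta_{1}.$ For $g\in E,$ approximate equivariance gives
\[\theta_{1}(g\psi_{z},g\psi_{z'})\leq\theta_{1}(\psi_{z}\circ\sigma(g),\psi_{z'}\circ\sigma(g))+2\varepsilon\leq4\varepsilon.\]
Summing the estimate of Lemma \ref{L:lipschitz} over $v,$ we obtain
\[\sum_{(l,v)\in J}\left|\frac{z'(l,v)-z(l,v)}{q}+\ZZ\right|\leq4C_{0}|E|\varepsilon d.\]
Since $q\varepsilon\leq1,$ the difference $z'-z$ is congruent modulo $q$ to an integer vector of $\ell^{1}$-norm at most $4C_{0}|E|d.$ By \eqref{E:count}, for a given $z$ there are at most $(3^{n}16^{C_{0}|E|})^{d}$ such $z'.$ All the $\psi_{z}$ lie in $\Map(\theta,F,\delta,\sigma),$ so
\[S_{\varepsilon}(\Map(\theta,F,\delta,\sigma),\theta_{1})\geq(3^{n}16^{C_{0}|E|})^{-d}\,q^{|J|}.\]
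By Lemmas \ref{L:approx} and \ref{L:rank} we have $|J|/d\to\mu_{f}(\{0\})\geq\vr(A).$ Since $q\geq1/(2\varepsilon),$ and $C_{0},E$ do not depend on $F,\delta$ or $\varepsilon,$ this proves \eqref{E:lower}.
\end{proof}

\section{Mean Dimension of Finitely Generated Modules}

Hayes also computed the mean dimension when $A$ is finitely presented and $\Sigma$ comes from finite quotients \cite[Theorem 6.1]{Hayes}. Li and Liang \cite{LL2} removed these hypotheses. Although the main theorem does not need it, we note that Lemma \ref{L:family} gives their result for finitely generated modules, by the argument of \cite[Lemma 4.2]{LL1}.

Recall the definition from \cite{Li}. Fix a compatible metric $\theta,$ and define microstates with $\leq\delta$ in place of $<\delta.$ For a finite open cover $\mathcal{U}$ of $\widehat{A},$ let $\mathcal{D}(\mathcal{U},F,\delta,i)$ be the least order (multiplicity minus one) of a finite open cover of the space of microstates that refines the product cover $\mathcal{U}^{d_{i}}.$ Then
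\[\mdim_{\Sigma}(\widehat{A},\Gamma)=\sup_{\mathcal{U}}\inf_{F,\delta}\limsup_{i\to\infty}\frac{\mathcal{D}(\mathcal{U},F,\delta,i)}{d_{i}}.\]

\begin{cor}[Li--Liang]
If $A$ is finitely generated, then $\mdim_{\Sigma}(\widehat{A},\Gamma)=\vr(A).$
\end{cor}

\begin{proof}
Li's inequality $\mdim_{\Sigma}\leq\mdim_{\Sigma,M}$ \cite[Theorem 6.1]{Li} and Theorem \ref{T:main} give the upper bound. For the lower bound, let $\mathcal{U}$ consist of sets of $\rho$-diameter less than $1/2.$ Given $F$ and $\delta,$ take $f$ from Lemma \ref{L:family}, and define $J$ and $\phi_{t}$ as above. Under $t\mapsto\phi_{t},$ a refinement of $\mathcal{U}^{d_{i}}$ pulls back to an open cover of $[0,1/2]^{J}$ in which no member meets two opposite faces. Such a cover has order at least $|J|,$ by Lebesgue's covering theorem \cite[Lemma 3.2]{LW}. Finally, $|J|/d_{i}\to\mu_{f}(\{0\})\geq\vr(A).$
\end{proof}

\section{A Question}

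If $A$ is finitely presented, the infimum in Lemma \ref{L:rank} is attained. Then \eqref{E:upper} and \eqref{E:lower} show that $h_{p}(\varepsilon,\rho)=\vr(A)\log(1/\varepsilon)+O(1)$ as $\varepsilon\to0.$ For a module that is only finitely generated, \eqref{E:lower} still holds, but the constant in \eqref{E:upper} may grow with $f.$ We get only $h_{p}(\varepsilon,\rho)=(\vr(A)+o(1))\log(1/\varepsilon).$

\begin{question}
For a given sofic group, how fast can $h_{\infty}(\varepsilon,\rho)-\vr(A)\log(1/\varepsilon)$ grow when $A$ is finitely generated but not finitely presented?
\end{question}

\end{document}
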